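\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\SL}{\mathrm{SL}}
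\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bdy}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The whole A-polynomial from Ptolemy equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Ptolemy equations of Howie, Mathews and Purcell determine a factor of the A-polynomial, but other factors can be lost. Here we show that every knot in a homology sphere has an ideal triangulation whose Ptolemy equations determine every factor arising from irreducible representations, and that one of polynomial size can be built at random. For any manifold with torus boundary, we identify the factors that a triangulation can detect, and find one triangulation detecting them all. This settles a conjecture of Kalelkar, Schleimer and Segerman: it holds for knots, and fails for a punctured torus bundle. We also prove the conjectured equivalence of the Ptolemy equations with those of Zickert.
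\end{abstract}

\maketitle

\section{Introduction}

The A-polynomial of a knot, due to Cooper, Culler, Gillet, Long and Shalen~\cite{CCGLS}, records the eigenvalues that the meridian and longitude take under representations of the knot group into $\SL(2,\C)$. For a hyperbolic knot, one factor describes deformations of the hyperbolic structure. The remaining factors also carry topological information, such as boundary slopes of incompressible surfaces.

Several effective methods of computation start from an ideal triangulation. They share a defect: the answer depends on the triangulation, and entire factors may be absent from it. This paper shows that a suitable choice of triangulation removes the defect.

\subsection{Factors that go missing}
Champanerkar obtained a divisor of the $\PSL(2,\C)$ A-polynomial by eliminating variables from the gluing and cusp equations~\cite{Champanerkar}. Building on work of Dimofte~\cite{Dimofte}, Howie, Mathews and Purcell replaced these by quadratic \emph{Ptolemy equations}, read from the Neumann--Zagier matrix. Their main theorem says that, for a hyperbolic triangulation, the Ptolemy equations also give a divisor~\cite[Theorem~1.1]{HMP}. Zickert's enhanced Ptolemy variety gives a divisor of the $\SL(2,\C)$ A-polynomial~\cite{Zickert}, and it is conjectured in~\cite{HMP} that the two methods are equivalent.

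A component of representations is lost when it sends the two ends of some edge to the same point of $\CP^1$. This happens in practice. Segerman found a missing factor for the knot $8_{20}$~\cite{Segerman}, and Culler and Dunfield report missing components that retriangulating did not recover~\cite{CullerDunfield}.

The known remedies change the equations. Segerman's extended deformation variety recovers the factors from irreducible, non-dihedral representations~\cite{Segerman}. The invariant Ptolemy variety of Goerner and Zickert recovers all irreducible representations~\cite{GoernerZickert}. Both treat each possible set of degenerate edges by a separate system of equations. Segerman pointed out that it was unknown whether some triangulation makes this unnecessary.

The closest earlier result is due to Kalelkar, Schleimer and Segerman~\cite{KSS}. They showed that any \emph{one} representation, under a mild hypothesis, is seen by some ideal triangulation. They conjectured that every one-cusped hyperbolic manifold has an ideal triangulation yielding \emph{all} factors of the A-polynomial, noting that extra hypotheses might be needed.

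\subsection{Ptolemy equations and the main theorem}
Let $M$ be a compact, connected, oriented 3-manifold whose boundary is a torus. Let $\TT$ be an ideal triangulation with tetrahedra $\Delta_1,\dots,\Delta_n$ and edges $E_1,\dots,E_n$. Assign a variable $\gamma_k$ to $E_k$, and write $j(\alpha\beta)=k$ if the edge $\alpha\beta$ of $\Delta_j$ is $E_k$. The Ptolemy equation of $\Delta_j$ in~\cite{HMP} is
\begin{equation}\label{Eqn:Ptolemy}
(-1)^{B'_j}\ell^{-\mu_j/2}m^{\lambda_j/2}\gamma_{j(01)}\gamma_{j(23)}
+(-1)^{B_j}\ell^{-\mu'_j/2}m^{\lambda'_j/2}\gamma_{j(02)}\gamma_{j(13)}
-\gamma_{j(03)}\gamma_{j(12)}=0.
\end{equation}
The integers $\mu_j,\mu_j',\lambda_j,\lambda_j'$ form the cusp rows of the Neumann--Zagier matrix, and $B$ is an integer solution of its linear system; see Section~\ref{Sec:Conventions}.

We treat $m^{1/2}$ and $\ell^{1/2}$ as variables, and \emph{solutions} always have all coordinates nonzero. To \emph{eliminate} the $\gamma_k$ is to project the solutions to the $(m^{1/2},\ell^{1/2})$-plane and take the reduced polynomial defining the one-dimensional part of the closure. Polynomials are considered up to units.

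For a knot $K$, let $A_K^{\irr}(\cM,\cL)$ be the reduced polynomial defined in the same way by the meridian and longitude eigenvalues of irreducible $\SL(2,\C)$ representations. The full A-polynomial is the least common multiple of $A_K^{\irr}$ and the abelian factor $\cL-1$.

\begin{theorem}\label{Thm:Main}
Let $K$ be a knot in an integral homology sphere. Its exterior has an ideal triangulation $\TT$ such that eliminating $\gamma_1,\dots,\gamma_n$ from the Ptolemy equations of $\TT$ gives exactly
\[ A_K^{\irr}\big(m^{1/2},-\ell^{1/2}\big). \]
Moreover, given any ideal triangulation of the exterior with $n_0$ tetrahedra, a randomised polynomial time algorithm produces such a $\TT$, with $O(n_0^4)$ tetrahedra, with probability at least $1-2^{-n_0}$.
\end{theorem}

Thus ``a factor'' in the theorem of~\cite{HMP} can be replaced by ``every factor'', apart from the abelian one, and hyperbolicity is not needed. The sign is also determined: \cite{HMP} leaves open whether $\cL=\ell^{1/2}$ or $\cL=-\ell^{1/2}$.

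\begin{remark}
The algorithm computes no representations, and the implied constants are absolute. Its triangulations are large and are not claimed to be geometric.
\end{remark}

For general $M$, one class of representations has to be set aside. Call a representation, together with a point of $\CP^1$ fixed by the peripheral subgroup, \emph{thin} if the orbit of that point has at most two elements. A thin representation is reducible or dihedral. It can never supply four distinct vertices for a tetrahedron. This turns out to be the only obstruction.

\begin{theorem}\label{Thm:GeneralIntro}
There is an ideal triangulation of $M$ whose Ptolemy equations give, up to explicit signs of the variables, exactly those factors of the $\SL(2,\C)$ A-polynomial that arise from representations which are not thin. Its gluing equations do the same for the $\PSL(2,\C)$ A-polynomial. No ideal triangulation gives any other factor.
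\end{theorem}

Theorem~\ref{Thm:General} is the precise statement. It proves the conjecture of~\cite{KSS}, for all factors from irreducible representations, whenever $H_1(\bdy M;\Z/2)\to H_1(M;\Z/2)$ is onto. Some hypothesis is necessary: in Section~\ref{Sec:Example} we give a hyperbolic manifold with a factor, arising from irreducible representations, that every triangulation misses.

\subsection{Two ingredients}
The first ingredient is the equivalence conjectured in~\cite{HMP}.

\begin{theorem}\label{Thm:EquivIntro}
For any ideal triangulation of $M$, either neither the Ptolemy equations nor Zickert's equations have a solution, or an invertible monomial change of variables takes one system to the other.
\end{theorem}

The change of variables is given in Theorem~\ref{Thm:Equiv}. The exponents match by Poincar\'e duality on the cusp torus, and the signs come from a spin structure.

The second ingredient, Theorem~\ref{Thm:Simultaneous}, produces a triangulation that is essential for finitely many labellings at once. The case of one labelling is the existence theorem of~\cite{KSS}. That case does not imply ours: an edge is essential for a product of labellings as soon as it is essential for one of them.

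\subsection{Structure of this paper}
Section~\ref{Sec:Spin} identifies the solutions of the Ptolemy equations and proves Theorem~\ref{Thm:EquivIntro}. Section~\ref{Sec:Triangulations}, which can be read independently, constructs the triangulations. Section~\ref{Sec:Apoly} combines the two to prove Theorems~\ref{Thm:Main} and~\ref{Thm:GeneralIntro}. Section~\ref{Sec:Example} contains the example.

\section{From Ptolemy equations to representations via spin structures}\label{Sec:Spin}

In this section $\TT$ is an arbitrary ideal triangulation of $M$. Write $\pi=\pi_1(M)$, and let $P\le\pi$ be the peripheral subgroup.

\subsection{Shapes and logarithmic holonomy}\label{Sec:Conventions}
We use the conventions of~\cite{HMP}. In each tetrahedron, the vertices $1,2,3$ run anticlockwise when seen from $0$. The edge pairs $(01,23)$, $(02,13)$, $(03,12)$ are the $a$-, $b$-, $c$-edges. They carry shapes $z_j,z_j',z_j''$, where $z_jz_j'z_j''=-1$ and
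\begin{equation}\label{Eqn:Shape}
z_j+(z_j')^{-1}=1 .
\end{equation}

View $\bdy M$ from outside $M$. Let $\mfm,\mfl$ be simple closed normal curves in the cusp triangulation forming a basis of $H_1(\bdy M)$, with $\mfl$ crossing $\mfm$ from right to left. A normal arc cuts off a corner of a triangle. It counts $+1$ if the corner is on its left, and $-1$ otherwise. Let $a_j^\mfm,b_j^\mfm,c_j^\mfm$ be the resulting counts for $\mfm$ at the three types of corner of $\Delta_j$. Set $\mu_j=a_j^\mfm-c_j^\mfm$ and $\mu_j'=b_j^\mfm-c_j^\mfm$. Define $\lambda_j,\lambda_j'$ from $\mfl$ in the same way.

For $Z=(Z_1,Z_1',\dots,Z_n,Z_n')\in\C^{2n}$, put $Z_j''=i\pi-Z_j-Z_j'$. For a closed normal curve $\zeta$, let $H_\zeta(Z)$ be the signed sum of the $Z_j,Z_j',Z_j''$ at the corners that $\zeta$ cuts off. Let $\zeta_k$ be a small anticlockwise loop about one end of $E_k$. The functions $H_{\zeta_k},H_\mfm,H_\mfl$ are affine. Their linear parts $R_k,R^\mfm,R^\mfl\in\Z^{2n}$ are the rows of the Neumann--Zagier matrix. Put $\omega(V,W)=\sum_j (V_jW_j'-V_j'W_j)$.

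\begin{theorem}[Neumann--Zagier~\cite{NZ}, Neumann~\cite{Neumann}]\label{Thm:NZ}
The following hold for any ideal triangulation of $M$.
\begin{enumerate}
\item The $R_k$ span a space of dimension $n-1$. Each is $\omega$-orthogonal to every row, and $\omega(R^\mfm,R^\mfl)=2$.
\item There is $B\in\Z^{2n}$ with $H_{\zeta_k}(i\pi B)=2\pi i$ for all $k$, and $H_\mfm(i\pi B)=H_\mfl(i\pi B)=0$.
\end{enumerate}
\end{theorem}

The condition in (ii) is the condition on $B$ in~\cite{HMP}. Fix any such $B$.

\subsection{The monomial map}
Define a homomorphism $\Theta\colon(\C^*)^{n+2}\to(\C^*)^{2n}$ whose $j$th pair of coordinates is
\[
\Theta(\gamma,X,Y)_j=\left(X^{\lambda_j'}Y^{-\mu_j'}\,\frac{\gamma_{j(02)}\gamma_{j(13)}}{\gamma_{j(03)}\gamma_{j(12)}},\ \
X^{-\lambda_j}Y^{\mu_j}\,\frac{\gamma_{j(03)}\gamma_{j(12)}}{\gamma_{j(01)}\gamma_{j(23)}}\right).
\]
Equation~\eqref{Eqn:Ptolemy} is equation~\eqref{Eqn:Shape} for the shapes $z=(-1)^B\,\Theta(\gamma,m^{1/2},\ell^{1/2})$, where products are taken coordinatewise. Let
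\[ \cZ=\{Z\in\C^{2n} : e^{Z_j}+e^{-Z_j'}=1\text{ for all }j\}. \]
This is the product of $n$ copies of the universal abelian cover of $\C\setminus\{0,1\}$, so it is path connected.

\begin{lemma}\label{Lem:Logs}
Let $z$ satisfy~\eqref{Eqn:Shape}, and let $X,Y\in\C^*$. Then $z=(-1)^B\Theta(\gamma,X,Y)$ for some $\gamma$ if and only if there is $Z\in\cZ$ with
\[ e^Z=z,\qquad H_{\zeta_k}(Z)=2\pi i\ \text{ for all }k,\qquad e^{H_\mfm(Z)/2}=X,\qquad e^{H_\mfl(Z)/2}=Y. \]
\end{lemma}

\begin{proof}
Write $V^\dagger=(V_1',-V_1,\dots,V_n',-V_n)$, so that $W\cdot V^\dagger=\omega(W,V)$. Then $\Theta(e^\Gamma,e^x,e^y)=\exp\theta(\Gamma,x,y)$, where
\[ \theta(\Gamma,x,y)=\Big(\sum_k\Gamma_kR_k+xR^\mfl-yR^\mfm\Big)^\dagger . \]
By Theorem~\ref{Thm:NZ}(i), we have $R_k\cdot\theta=0$, $R^\mfm\cdot\theta=2x$ and $R^\mfl\cdot\theta=2y$. The image of $\theta$ has dimension $n+1$, so it is the whole common kernel of the $R_k$. Hence the solutions of the equations $H_{\zeta_k}=2\pi i$ are exactly the vectors $i\pi B+\theta(\Gamma,x,y)$. At such a vector, $H_\mfm=2x$ and $H_\mfl=2y$.
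\end{proof}

The next lemma is a case of Neumann's homology computation in~\cite{Neumann}. We include a short proof.

\begin{lemma}\label{Lem:Kernel}\
\begin{enumerate}
\item If $\Theta(\phi,1,1)=1$, then $\phi=t\eta$, where $t\in\C^*$ and $\eta\in\{\pm1\}^n$ has product $1$ around each triangle of $\TT$.
\item Suppose $\kappa\in\Z^n$ has sum zero, and $\sum\kappa_kE_k$ is, modulo $2$, the boundary of a sum of triangles. Then there is $V\in\Z^{2n}$ with $\kappa_k=R_k\cdot V$ for all $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), each tetrahedron satisfies $\phi_{01}\phi_{23}=\phi_{02}\phi_{13}=\phi_{03}\phi_{12}$. To the corner $\alpha$ of a face $\alpha\beta\delta$, assign the number $\phi_{\alpha\beta}\phi_{\alpha\delta}/\phi_{\beta\delta}$. These corners correspond to the edges of the cusp triangulation. The relations say that the three sides of a cusp triangle receive the same number. As $\bdy M$ is connected, the number is a constant $t$. For $\eta=\phi/t$, the value on each side of a face is the product of the values on the other two sides. So the values are $\pm1$, with product $1$.

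For (ii), the condition $\Theta(\phi,1,1)=1$ says that the character $\kappa\mapsto\prod\phi_k^{\kappa_k}$ is trivial on the subgroup $\{(R_k\cdot V)_k : V\in\Z^{2n}\}$ of $\Z^n$. By (i), every such character is trivial on the given $\kappa$. Therefore $\kappa$ lies in the subgroup.
\end{proof}

\subsection{Decorated representations and determinants}
\begin{defn}
A \emph{decorated representation} is a pair $(\rho,\xi)$, where $\rho\colon\pi\to\SL(2,\C)$ is a homomorphism and $\xi\in\CP^1$ is a line preserved by $\rho(P)$. Write $\ev(\rho,\xi)=(\cM,\cL)$ for the eigenvalues of $\rho(\mfm),\rho(\mfl)$ on $\xi$.

The ideal vertices of the lifted triangulation $\widetilde\TT$ are the cosets $gP$. Give $gP$ the label $\rho(g)\xi$. The pair is \emph{$\TT$-generic} if the two ends of every edge have different labels.
\end{defn}

A $\TT$-generic pair gives shapes to the tetrahedra, by taking cross ratios. We now write these in terms of determinants, following Zickert~\cite{Zickert}, but with a normalisation adapted to $\mfm$ and $\mfl$.

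Fix a base vertex in the triangulated plane covering $\bdy M$. For a vertex $y$ of this plane, take a path from the base vertex to $y$. Let $\nu_1(y)$ be the signed number of lifts of $\mfl$ that it crosses from left to right. Let $\nu_2(y)$ be the signed number of lifts of $\mfm$ that it crosses from right to left. Translation by $\mfm$ adds $(1,0)$ to $(\nu_1,\nu_2)$, and translation by $\mfl$ adds $(0,1)$. So for a nonzero vector $s_0\in\xi$, the rule
\[ s(y)=\cM^{\nu_1(y)}\cL^{\nu_2(y)}s_0 \]
is $P$-equivariant. It extends to a $\pi$-equivariant assignment of vectors to all ends of edges of $\widetilde\TT$. Orient each edge $E_k$, and put $c_k=\det(s(y),s(y'))\ne0$, where a lift of $E_k$ runs from $y$ to $y'$.

Consider the cusp triangle at the vertex $\alpha$ of a lift of $\Delta_j$. Let $y_{\alpha\beta}$ be its corner on the edge $\alpha\beta$. Let $n^\mfm_{\alpha\beta}$ and $n^\mfl_{\alpha\beta}$ be the signed numbers of arcs of $\mfm$ and $\mfl$ cutting off that corner. By the definition of $\nu_1$ and $\nu_2$, there is a vector $v_\alpha$, independent of $\beta$, with
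\[ s(y_{\alpha\beta})=\cM^{-n^\mfl_{\alpha\beta}}\cL^{n^\mfm_{\alpha\beta}}\,v_\alpha . \]
Write $[\alpha\beta]=\det(v_\alpha,v_\beta)$. Then
\[ [01][23]=\pm\,\cM^{a_j^\mfl}\cL^{-a_j^\mfm}c_{j(01)}c_{j(23)}, \]
and similarly for the $b$- and $c$-edges. The signs depend only on the edge orientations. The shapes are $z_j=[02][13]/([03][12])$ and $z_j'=-[03][12]/([01][23])$. Hence
\begin{equation}\label{Eqn:DetShapes}
z=\sigma\,\Theta(c,\cM,\cL),
\end{equation}
where $\sigma\in\{\pm1\}^{2n}$ depends only on the edge orientations.

We call equations~\eqref{Eqn:Shape} for the shapes~\eqref{Eqn:DetShapes} the \emph{determinant equations}. They are the Pl\"ucker relations $[01][23]-[02][13]+[03][12]=0$. These are the equations of Zickert's enhanced Ptolemy variety, once his identification relations are used to leave one variable per edge. He normalises the $v_\alpha$ using a fundamental rectangle instead, which multiplies variables and equations by monomials in $\cM,\cL$.

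Conversely, every solution of the determinant equations comes from a $\TT$-generic pair~\cite{Zickert}. Indeed, the Pl\"ucker relation gives vectors $v_\alpha$, and hence $s(y)$, in each tetrahedron, uniquely up to $\SL(2,\C)$. Across a face they can be matched by a unique element of $\SL(2,\C)$. The monodromy about an edge fixes the two independent vectors at its ends, so it is trivial.

\subsection{The sign of an eigenvalue}
Fix a spin structure on $M$, that is, a double cover of the oriented frame bundle that is nontrivial on the fibres. A simple closed curve $\zeta\subset\bdy M$ gives a loop of frames, built from its tangent and the outward normal. Let $\eps(\zeta)=1$ if this loop lifts to a loop in the double cover, and $\eps(\zeta)=-1$ otherwise.

\begin{lemma}\label{Lem:Bounding}
If $\zeta$ bounds a compact orientable surface $F$ in $M$, then $\eps(\zeta)=-1$.
\end{lemma}

\begin{proof}
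We may take $F$ connected and properly embedded. Trivialise $TF$, and hence $TM|_F$. In this framing, $\bdy F$ is a product of commutators in the frame bundle, so it lifts to a loop. The tangent framing of $\bdy F$ differs from it by $\chi(F)$ full turns, and $\chi(F)$ is odd.
\end{proof}

Let $M^\circ$ be $M$ with an open neighbourhood of the edges removed. Any shapes $z$ satisfying~\eqref{Eqn:Shape} can be developed over the universal cover of $M^\circ$, starting from a fixed face with one vertex at $\infty$. This gives $\rho_z\colon\pi_1(M^\circ)\to\PSL(2,\C)$, depending continuously on $z$. Loops in $\bdy M\cap M^\circ$ fix $\infty$. If $z=e^Z$, a normal loop $\zeta$ acts on $\C$ with derivative $e^{H_\zeta(Z)}$.

For hyperbolic manifolds, the relation between spin structures and lifts of holonomy is well known, as is the sign of the longitude~\cite{Calegari,MFP}. The next proposition carries it over to arbitrary shapes.

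\begin{prop}\label{Prop:Lift}
For $Z\in\cZ$ and $z=e^Z$, there is a lift $\rho_Z\colon\pi_1(M^\circ)\to\SL(2,\C)$ of $\rho_z$ with the following property. For each simple closed normal curve $\zeta$, the eigenvalue of $\rho_Z(\zeta)$ on the line $\infty$ is $\eps(\zeta)\,e^{H_\zeta(Z)/2}$.
\end{prop}

\begin{proof}
First suppose all coordinates of $Z$ equal $i\pi/3$. Regular ideal tetrahedra then give a hyperbolic structure on $M^\circ$, with $\bdy M\cap M^\circ$ horospherical. A loop of orthonormal frames develops to a path in $\PSL(2,\C)$ starting at the identity. Lift the path to $\SL(2,\C)$ and take its endpoint. This defines a homomorphism on the fundamental group of the frame bundle, sending the fibre class to $-I$. Multiply it by the $\pm1$-valued character given by the spin structure. The product descends to a lift $\rho_Z$ of $\rho_z$.

Arrange that $\zeta$ crosses the sides of the cusp triangles perpendicularly. Its loop of frames develops to a path of maps $w\mapsto e^{i\vartheta}w+b$, where $\vartheta$ is the turning of $\zeta$ so far. Each arc turns by $\pm\pi/3$, so $i\vartheta$ ends at $H_\zeta(Z)$. The lifted path therefore ends with eigenvalue $e^{H_\zeta(Z)/2}$ on $\infty$. This proves the claim for regular shapes.

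For general $Z$, choose a path in $\cZ$ from the regular point to $Z$, and continue the lift along it. The ratio of the eigenvalue to $e^{H_\zeta/2}$ is continuous and has square $1$, so it is constant.
\end{proof}

\subsection{Equivalence of the two systems}

\begin{theorem}\label{Thm:Equiv}
Suppose the Ptolemy equations or the determinant equations of $\TT$ have a solution. Then there are fourth roots of unity $\phi_1,\dots,\phi_n$ such that the substitution
\[ \gamma_k=\phi_kc_k,\qquad m^{1/2}=\eps(\mfm)\,\cM,\qquad \ell^{1/2}=\eps(\mfl)\,\cL \]
turns each Ptolemy equation into the corresponding determinant equation, up to a nonzero factor.
\end{theorem}

\begin{proof}
Suppose first that $(\gamma,X,Y)$ solves the Ptolemy equations, with shapes $z$. Take $Z$ as in Lemma~\ref{Lem:Logs}. The element $\rho_z(\zeta_k)$ fixes both ends of a lift of $E_k$ and has derivative $1$, so it is trivial. By Lemma~\ref{Lem:Bounding} and Proposition~\ref{Prop:Lift}, the matrix $\rho_Z(\zeta_k)$ has eigenvalue $-e^{i\pi}=1$, so it is $I$. Thus $\rho_Z$ descends to $\pi$.

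The pair $(\rho_Z,\infty)$ is $\TT$-generic, with shapes $z$ and eigenvalues $(\eps(\mfm)X,\eps(\mfl)Y)$. By~\eqref{Eqn:DetShapes}, there is $c$ with
\[ (-1)^B\,\Theta(\gamma,X,Y)=\sigma\,\Theta\big(c,\eps(\mfm)X,\eps(\mfl)Y\big). \]
Put $\phi=\gamma/c$. Since $\Theta$ is a homomorphism,
\[ (-1)^B\,\Theta\big(\phi,\eps(\mfm),\eps(\mfl)\big)=\sigma . \]
So the substitution identifies the two sets of shapes at every point of $(\C^*)^{n+2}$, and hence identifies the equations. Squaring gives $\Theta(\phi^2,1,1)=1$. By Lemma~\ref{Lem:Kernel}(i), all $\phi_k^4$ are equal. Rescaling $\phi$ does not affect $\Theta$, so we may take $\phi_k^4=1$.

It remains to show that if the determinant equations have a solution, then so do the Ptolemy equations. Let $(\rho,\xi)$ be $\TT$-generic, with shapes $z$, and choose $Z\in\cZ$ with $e^Z=z$. Then $H_{\zeta_k}(Z)=2\pi i(1+\kappa_k)$ for integers $\kappa_k$. Each tetrahedron contributes $2\pi i$ to $\sum_kH_{\zeta_k}$, so $\sum\kappa_k=0$. Proposition~\ref{Prop:Lift} gives $\rho_Z(\zeta_k)=(-1)^{\kappa_k}I$, whereas $\rho(\zeta_k)=I$.

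After conjugation, $\rho$ and $\rho_Z$ are two lifts of $\rho_z$, so they differ by a class in $H^1(M^\circ;\Z/2)$. As $M^\circ$ retracts to the dual graph, this class is represented by a sum of triangles of $\TT$. Evaluating on the $\zeta_k$ shows that the boundary of this sum is $\sum\kappa_kE_k$ modulo $2$. Take $V$ from Lemma~\ref{Lem:Kernel}(ii). Then $Z-2\pi iV$ lies in $\cZ$ and has every $H_{\zeta_k}$ equal to $2\pi i$. Lemma~\ref{Lem:Logs} gives a solution of the Ptolemy equations.
\end{proof}

This proves Theorem~\ref{Thm:EquivIntro}. We record the form in which it will be used.

\begin{corollary}\label{Cor:Image}
The pairs $(\eps(\mfm)m^{1/2},\eps(\mfl)\ell^{1/2})$ arising from solutions of the Ptolemy equations are exactly the pairs $\ev(\rho,\xi)$ with $(\rho,\xi)$ $\TT$-generic. \qed
\end{corollary}

\section{Labellings and triangulations}\label{Sec:Triangulations}

In this section, $M$ is any compact, connected, oriented 3-manifold with nonempty boundary. Let $\VV$ be the set of boundary components of its universal cover. Following~\cite{KSS}, a \emph{labelling} is an equivariant map $\Lambda$ from $\VV$ to a set with a $\pi$-action. An ideal triangulation is \emph{$\Lambda$-essential} if the two ends of every lifted edge have different labels.

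\begin{theorem}\label{Thm:Simultaneous}
Let $\Lambda_1,\dots,\Lambda_r$ be labellings, with $r\ge1$. Suppose there is $x_0\in\VV$ such that $\Lambda_i(x_0)$ has infinite orbit for every $i$. Then $M$ has an ideal triangulation that is $\Lambda_i$-essential for every $i$.
\end{theorem}

As in~\cite{KSS}, we start from a triangulation with material vertices, and merge each of these with an ideal vertex along a path. The new feature is that all paths run along one finely triangulated surface. The surface offers more parallel lanes than the $r$ labellings can block.

\subsection{Markings}
Let $\widehat M$ be $M$ with each boundary component coned to a point. We consider triangulations $\TT$ of $\widehat M$, not necessarily simplicial. The cone points are \emph{ideal} vertices, and all other vertices are \emph{material}. In the lift $\widetilde\TT$, the set of ideal vertices is $\VV$, and $\pi$ acts freely on the material vertices.

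\begin{defn}
Two elements $x,y\in\VV$ are \emph{separated} if $\Lambda_i(x)\ne\Lambda_i(y)$ for every $i$. A \emph{marking} is an equivariant map $f$ from the vertices of $\widetilde\TT$ to $\VV$ which is the identity on $\VV$. It is \emph{proper} if the ends of each edge of $\widetilde\TT$ have separated marks, and no edge of $\TT$ has both ends at the same material vertex.
\end{defn}

Our goal is a properly marked triangulation with no material vertices. The following move removes one such vertex.

\begin{lemma}\label{Lem:Absorb}
Let $\TT$ be properly marked. Suppose two tetrahedra $v*d$ and $x*d$ of $\widetilde\TT$ share the face $d$, where $v$ is material, $x$ is ideal and $f(v)=x$. Then $\widehat M$ has a properly marked triangulation obtained by deleting the images of these two tetrahedra, identifying their remaining faces in pairs, and renaming $v$ as $x$.
\end{lemma}

\begin{proof}
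Use the same letters for images in $\TT$. There is no loop at $v$. So the tetrahedra containing $v$, glued only along the faces containing $v$, form the cone $v*\Sigma$ on a triangulated sphere $\Sigma$. This sphere is also the link of $v$ in $\widetilde\TT$. The three vertices of $d$ have separated marks, so they are distinct in $\Sigma$. Hence $D=\Sigma\setminus\operatorname{int}d$ is a disc.

The tetrahedron $x*d$ does not contain $v$. Attaching it to $v*\Sigma$ along $d$ gives a ball with boundary $D\cup(x*\bdy D)$. The cone $x*D$ is a ball with the same triangulated boundary. Replace the first ball by the second, keeping all gluings along the boundary. This does not change $\widehat M$, and it has the effect described. Each new edge lifts to an edge from $x$ to a former neighbour of $v$. Since $f(v)=x$, the marking remains proper.
\end{proof}

\subsection{A surface through every vertex}\label{Sec:Surface}
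Fix an even integer $N\ge6$, and a simplicial triangulation $\KK$ of $\widehat M$ in which no edge joins two ideal vertices. We build a triangulation $\TT_N$ and a surface $S$ in its 2-skeleton in three steps.

\emph{Step 1.} Divide the vertices of the barycentric subdivision $\KK'$ into two classes: those in the 1-skeleton of $\KK$, and those in the dual 1-skeleton. Call a simplex of $\KK'$ \emph{mixed} if it has vertices of both classes. Perform a stellar subdivision at each mixed simplex, in order of decreasing dimension.

The new vertices span a full subcomplex $S_0$, the boundary of a regular neighbourhood of the dual 1-skeleton. This is a closed, connected, orientable surface. The map $\pi_1(S_0)\to\pi$ is onto, because the dual 1-skeleton carries $\pi$. Each vertex $u$ of $\KK'$ lies in a chain of mixed simplices of dimensions $1,2,3$. Hence $u$ is the apex of a tetrahedron over a triangle of $S_0$. A triangle of $S_0$ has only two such apexes.

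\emph{Step 2.} Cut each triangle of $S_0$ into $N^2$ small triangles by lines parallel to its sides. As $S_0$ is full, this extends by joins to a subdivision with no further vertices. The result is the simplicial triangulation $\TT_N$.

\emph{Step 3.} For each vertex $u$ of $\KK'$, choose a small triangle $t_u$ such that $u*t_u$ is a tetrahedron of $\TT_N$, with distinct choices for distinct $u$. Replace $t_u$ in the surface by the other three faces of $u*t_u$. The result is an embedded surface $S\subset\widehat M$ containing every vertex of $\TT_N$.

\medskip
Identify $S$ with $S_0$, placing $u$ at the centre of $t_u$. Then $S$ has a \emph{coarse} triangulation, that of $S_0$, and a \emph{fine} one, coming from $\TT_N$. Unqualified vertices and triangles are fine. Let $\widetilde S$ be the cover of $S$ determined by $\pi_1(S_0)\to\pi$. It is connected and maps equivariantly to $\widetilde\TT_N$. So a marking gives marks to its vertices, and we call these ideal or material according to their images.

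\begin{defn}
Let $p$ be a coarse vertex of $\widetilde S$. The \emph{window} $W_p$ is its closed coarse star, and $\beta_p\colon W_p\to[0,1]$ is its barycentric coordinate. The \emph{rings} about $p$ are the $N/2$ annuli
\[ \{\,i/N\le\beta_p\le(i+1)/N\,\},\qquad 0\le i<N/2. \]
For each vertex $y$ of $\widetilde S$, choose equivariantly a coarse vertex $p$ with $\beta_p(y)\ge1/3$, and call it the \emph{home} of $y$. A \emph{gallery} is a sequence of triangles in which consecutive triangles are distinct and share an edge.
\end{defn}

\begin{lemma}\label{Lem:Windows}\
\begin{enumerate}
\item Each window is a disc that embeds in $S$. No window, and no edge of $\TT_N$, contains two ideal vertices.
\item Any two triangles of a ring are joined by a gallery in that ring. A vertex lies in at most two rings about $p$.
\item If $p$ and $q$ are adjacent coarse vertices, any ring about $p$ shares a triangle with any ring about $q$.
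\item If $p$ is the home of $y$, then the star of $y$ lies in the interior of $W_p$. Any two triangles of $W_p$ not containing $y$ are joined by a gallery of such triangles.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim of (i) holds because $S_0$ is simplicial. Suppose $W_p$ contained two ideal vertices. Then the mixed simplex corresponding to $p$ would lie in the $\KK'$-stars of both. They would therefore lie in a common simplex of $\KK$, contrary to the choice of $\KK$. The claim about edges also follows from that choice.

Part (ii) is immediate. For (iii), let the rings have indices $i$ and $j$, and put $k=N-1-i-j\ge0$. In a coarse triangle containing $p$ and $q$, use barycentric coordinates with sum $N$. The small triangle with vertices $(i+1,j,k)$, $(i,j+1,k)$, $(i,j,k+1)$ lies in both rings.

For (iv), we have $\beta_p\ge 1/3-1/N>0$ on the star of $y$. So removing the open star from $W_p$ leaves an annulus.
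\end{proof}

\subsection{Joining material vertices to the cusp}

\begin{defn}
A marking $f$ of $\TT_N$ is \emph{locally separated} if it is proper and any two distinct vertices of a window have separated marks.

Let $v$ be a material vertex of $\widetilde S$, and let $x=f(v)$. A \emph{route} for $v$ consists of:
\begin{enumerate}
\item an ideal vertex $u$ of $\widetilde S$ with mark $x$;
\item a coarse edge path $p_0,\dots,p_s$ from the home of $v$ to the home of $u$;
\item a ring about each $p_j$, all of whose vertices have marks separated from $x$.
\end{enumerate}
The \emph{size} of the route is the sum over $j$ of the number of triangles in $W_{p_j}$.
\end{defn}

\begin{prop}\label{Prop:Routes}
Suppose $f$ is locally separated, and one vertex $v$ in each orbit of material vertices has a route, of size $\varsigma_v$. Then $M$ has an ideal triangulation that is $\Lambda_i$-essential for all $i$, with at most $|\TT_N|+\sum_v(2\varsigma_v+2)$ tetrahedra.
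\end{prop}

\begin{proof}
\emph{Finding a gallery.} Fix $v$, with $x$ and $u$ as in its route. Call a triangle of $\widetilde S$ \emph{clear} if all three of its marks are separated from $x$. The triangles of the chosen rings are clear. By local separation, so are the triangles of $W_{p_0}$ not containing $v$, and those of $W_{p_s}$ not containing $u$.

Choose a triangle containing $v$, and let $t_0$ be its neighbour across the side opposite $v$. Choose a triangle $t'$ for $u$ in the same way. By Lemma~\ref{Lem:Windows}(ii)--(iv), there is a gallery of clear triangles
\[ t_0,t_1,\dots,t_h=t'. \]
Build it one window at a time, without repetition inside each window. Then $h\le\varsigma_v$.

\emph{Inserting balls.} Two adjacent triangles of $S$ form an embedded disc $D$ with four distinct vertices. We may cut $\widehat M$ open along $D$ and insert a triangulated ball bounded by two copies of $D$ glued along $\bdy D$. This does not change $\widehat M$. Fix an upper side of $S$. After each insertion, replace $D$ in $S$ by its upper copy. The new surface has the same vertices and combinatorics as the old one, so the operation can be repeated, even over the same triangles.

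Insert the following balls $\mathcal B_0,\dots,\mathcal B_{h+1}$, in order. We describe their lifts.
\begin{itemize}
\item Write $t_0=abc$, where $vab$ is the triangle chosen above. The ball $\mathcal B_0$ is inserted along $vab\cup abc$. It consists of two tetrahedra with vertices $v,a,b,c$, glued along the faces $vac$ and $vbc$.
\item For $1\le k\le h$, the ball $\mathcal B_k$ is inserted along $t_{k-1}\cup t_k$. It is the cone on its boundary from a new material vertex $w_k$, and has four tetrahedra. Give $w_k$ the mark $x$.
\item The ball $\mathcal B_{h+1}$ is like $\mathcal B_0$, with $u$ and $t_h$ in place of $v$ and $t_0$.
\end{itemize}
Each new edge is either a copy of an old edge, or joins a vertex marked $x$ to a vertex of a clear triangle. No loop is created. So the marking remains proper.

Put $w_0=v$ and $w_{h+1}=u$. For $0\le k\le h$, let $d_k$ be the copy of $t_k$ lying between $\mathcal B_k$ and $\mathcal B_{k+1}$. The tetrahedra on its two sides are $w_k*d_k$ and $w_{k+1}*d_k$. These $2h+2$ tetrahedra are distinct in the triangulation of $\widehat M$. Later insertions do not separate such a pair, because $d_k$ is no longer part of $S$. Carry out this construction for each $v$ in turn.

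\emph{Removing the material vertices.} For each $v$, apply Lemma~\ref{Lem:Absorb} at $d_h$. This renames $w_h$ as $x$. Now the lemma applies at $d_{h-1}$, and so on down to $d_0$, which removes $v$. Each application deletes only the two tetrahedra adjacent to its own triangle $d_k$. All other pairs survive, for this $v$ and for the others, and their marks are unchanged.

At the end, no material vertex remains and the marking is proper. For each $v$, we have added $4h+4$ tetrahedra and deleted $2h+2$.
\end{proof}

\subsection{Choosing the marking}
We use a lemma of B.~H.~Neumann~\cite{BHNeumann}: a group is never the union of finitely many cosets of subgroups of infinite index.

\begin{proof}[Proof of Theorem~\ref{Thm:Simultaneous}]
Take $N=4r+2$. Local separation imposes conditions on finitely many $\pi$-orbits of pairs of vertices. By Lemma~\ref{Lem:Windows}(i), and because $\TT_N$ is simplicial, the two vertices of each pair lie in different orbits, and at least one is material.

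Mark the orbits of material vertices one at a time. For a representative $v$, we seek $f(v)=gx_0$ separated from finitely many elements $y\in\VV$ that are already determined. For each $i$ and $y$, the set $\{g:\Lambda_i(gx_0)=\Lambda_i(y)\}$ is empty or a coset of the stabiliser of $\Lambda_i(x_0)$. That stabiliser has infinite index. By Neumann's lemma, a suitable $g$ exists. So there is a locally separated marking.

Now fix $v$, and let $x=f(v)$. Choose an ideal vertex $u$ of $\widetilde S$ with mark $x$, and any coarse path from the home of $v$ to that of $u$. In any window, for each $i$, at most one vertex $y$ has $\Lambda_i(f(y))=\Lambda_i(x)$. So at most $r$ vertices of the window have marks not separated from $x$. They meet at most $2r$ of its $2r+1$ rings. Choosing a remaining ring in each window gives a route, and Proposition~\ref{Prop:Routes} applies.
\end{proof}

\section{The A-polynomial from a single triangulation}\label{Sec:Apoly}

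\subsection{The factors that can be detected}
Suppose again that $\bdy M$ is a torus. Let $\cR$ be the variety of decorated representations. The image of $\ev\colon\cR\to(\C^*)^2$ has dimension at most one; see~\cite{CCGLS} and~\cite{DunfieldGaroufalidis}. For an open set $\mathcal Y\subset\cR$, let $A_{\mathcal Y}(\cM,\cL)$ be the reduced polynomial defining the one-dimensional part of the closure of $\ev(\mathcal Y)$. Thus $A_\cR$ is the A-polynomial, including the factors from reducible representations.

Let $\cU\subset\cR$ consist of the pairs that are not thin, meaning that $\rho(\pi)\xi$ has at least three points. Let $\cR_\TT$ consist of the $\TT$-generic pairs. Both sets are Zariski open. The four vertices of a tetrahedron have distinct labels in a $\TT$-generic pair, so $\cR_\TT\subset\cU$.

Make the same definitions for $\PSL(2,\C)$, writing them with bars. Here $\ev$ is replaced by the holonomies $(m,\ell)$, which are the squares of the eigenvalues. Solutions of the gluing equations are the shapes of the pairs in $\overline\cR_\TT$; see~\cite{Champanerkar,KSS}. So the gluing and cusp equations yield $A_{\overline\cR_\TT}(m,\ell)$.

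\begin{theorem}\label{Thm:General}
For every ideal triangulation $\TT$ of $M$, elimination from the Ptolemy equations gives a divisor of
\[ A_\cU\big(\eps(\mfm)m^{1/2},\eps(\mfl)\ell^{1/2}\big), \]
and elimination from the gluing and cusp equations gives a divisor of $A_{\overline\cU}(m,\ell)$. There is an ideal triangulation for which both divisors are the whole polynomial.
\end{theorem}

\begin{proof}
The first statement follows from Corollary~\ref{Cor:Image} and the inclusions $\cR_\TT\subset\cU$ and $\overline\cR_\TT\subset\overline\cU$.

Let $\mathcal Y_1,\dots,\mathcal Y_r$ be the irreducible components of $\cU$ and of $\overline\cU$ on which $\ev$ is not constant. If there are none, any triangulation will do. Each $\ev(\mathcal Y_i)$ is uncountable. So we can choose $(\rho_i,\xi_i)\in\mathcal Y_i$ and $g\in\{\mfm,\mfl\}$ such that the eigenvalues of $\rho_i(g)$ are not roots of unity. Then $\rho_i(g)$ has two fixed points on $\CP^1$, and all its other orbits are infinite. Since $\rho_i(\pi)\xi_i$ has at least three points, it is infinite.

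Apply Theorem~\ref{Thm:Simultaneous} to the labellings $\Lambda_i(gP)=\rho_i(g)\xi_i$. We obtain $\TT$ for which every $(\rho_i,\xi_i)$ is $\TT$-generic. The $\TT$-generic pairs then form a nonempty open, hence dense, subset of each $\mathcal Y_i$. Their image under $\ev$ is dense in $\ev(\mathcal Y_i)$.
\end{proof}

If an irreducible pair is thin, the stabiliser of $\xi$ is a subgroup of index two containing $P$. There is no such subgroup when $H_1(\bdy M;\Z/2)\to H_1(M;\Z/2)$ is onto. In that case, every irreducible pair lies in $\cU$ or $\overline\cU$, and the triangulation of Theorem~\ref{Thm:General} yields every factor arising from irreducible representations.

\subsection{Knots}
Let $M$ be the exterior of a knot $K$ in an integral homology sphere, with $\mfm$ the meridian and $\mfl$ the nullhomologous longitude. Let $\cR^{\irr}\subset\cR$ be the open set of irreducible pairs, so that $A_K^{\irr}=A_{\cR^\irr}$.

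\begin{prop}\label{Prop:Knots}
Suppose every irreducible component of $\cR^\irr$ on which $\ev$ is not constant contains a $\TT$-generic pair. Then elimination from the Ptolemy equations of $\TT$ gives $A_K^\irr(m^{1/2},-\ell^{1/2})$. Such a triangulation exists.
\end{prop}

\begin{proof}
We have just seen that $\cR^\irr\subset\cU$. Let $(\rho,\xi)\in\cU$ be reducible. If $\rho$ were abelian, its image would be generated by $\rho(\mfm)$ and would fix $\xi$. So $\rho$ is nonabelian. By the theorem of Burde and de Rham~\cite[Section~6]{CCGLS}, $\cM^2$ is a root of the Alexander polynomial and $\cL=1$. These are finitely many points, so $A_\cU=A_K^\irr$.

By Lemma~\ref{Lem:Bounding}, $\eps(\mfl)=-1$. The two spin structures on $M$ differ on $\mfm$, so we may take $\eps(\mfm)=1$. The result now follows from Corollary~\ref{Cor:Image}, and from Theorem~\ref{Thm:General} and its proof.
\end{proof}

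This proves the first assertion of Theorem~\ref{Thm:Main}.

\subsection{The size of the triangulation}
The number of components may be exponential in $n_0$, so we cannot afford to take $N=4r+2$. Instead we take $N=10$ and choose the marking at random. The estimate we need rests on the following uniform Tits alternative.

\begin{theorem}[Breuillard~\cite{Breuillard}]\label{Thm:Breuillard}
There is an absolute constant $N_0$ with the following property. If a finite symmetric subset of $\SL(2,\C)$ generates a group that is not virtually solvable, then two words of length at most $N_0$ in its elements freely generate a free group of rank two.
\end{theorem}

Let $\mathcal G$ be a finite symmetric list of generators of $\pi$. A \emph{step} is the identity with probability $1/2$, and otherwise a uniformly random entry of $\mathcal G$. The next lemma is a standard consequence of Theorem~\ref{Thm:Breuillard}.

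\begin{lemma}\label{Lem:Walk}
Suppose $\rho(\pi)\subset\SL(2,\C)$ is not virtually solvable, and $g$ is a product of $\tau$ independent steps. For any $\xi,\xi'\in\CP^1$, the probability that $\rho(g)\xi=\xi'$ is at most $\big(1-1/(16N_0^2|\mathcal G|)\big)^\tau$.
\end{lemma}

\begin{proof}
Let $g_1,g_2$ be the free generators given by Theorem~\ref{Thm:Breuillard}. Stabilisers of points of $\CP^1$ in $\langle g_1,g_2\rangle$ are solvable, hence cyclic. So the representation of this free group on $\ell^2(\CP^1)$ is weakly contained in the regular representation~\cite[Appendices~F, G]{BHV}. By Kesten's theorem~\cite{Kesten}, the average of $g_1^{\pm1},g_2^{\pm1}$ has norm at most $\sqrt3/2$.

It follows that any unit vector $\psi$ is moved by $g_1$ or $g_2$ a distance at least $(2-\sqrt3)^{1/2}>1/2$. Some $s\in\mathcal G$ therefore moves it at least $1/(2N_0)$. The averaging operator $Q$ of one step is positive and self-adjoint, and
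\[ \langle(1-Q)\psi,\psi\rangle=\frac1{4|\mathcal G|}\sum_{s\in\mathcal G}\|s\psi-\psi\|^2\ge\frac1{16N_0^2|\mathcal G|}. \]
This bounds $\|Q\|$. The probability in question is $\langle Q^\tau\delta_\xi,\delta_{\xi'}\rangle\le\|Q\|^\tau$.
\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{Thm:Main}]
\emph{The labellings.} Triangulate the compact manifold $M$ with $O(n_0)$ simplices, and choose a maximal tree extending one in $\bdy M$. Pairs with $\xi=\infty$ are assignments of matrices to edges which are trivial on the tree, upper triangular on $\bdy M$, and satisfy the triangle relations. This is a system of equations of degree at most two in $O(n_0)$ variables. By B\'ezout's inequality, it has at most $2^{O(n_0)}$ irreducible components. Every pair is conjugate to one with $\xi=\infty$, so the same bound holds for $\cR^\irr$.

In each component of $\cR^\irr$ on which $\ev$ is not constant, choose $(\rho_i,\xi_i)$ with a peripheral eigenvalue that is not a root of unity. This gives labellings $\Lambda_1,\dots,\Lambda_r$ with $r\le2^{O(n_0)}$. If $r=0$, repeat the argument below with the single labelling given by the identity on $\VV$ only when it is needed; more simply, the algorithm returns the input triangulation whenever one of its moves is not defined, and for $r=0$ any triangulation will do.

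No $\rho_i(\pi)$ is virtually solvable. For an infinite, irreducible, virtually solvable subgroup of $\SL(2,\C)$ preserves a pair of points of $\CP^1$. These would be the fixed points of our peripheral element. One of them would be $\xi_i$, and the pair $(\rho_i,\xi_i)$ would be thin.

\emph{The algorithm.} Let $\KK$ be the second barycentric subdivision of the given triangulation. Build $\TT_{10}$ and $S$ as in Section~\ref{Sec:Surface}. They have $O(n_0)$ simplices. Choose a maximal tree in the coarse 1-skeleton of $S$. The remaining oriented edges give loops, and hence a symmetric list $\mathcal G$ of $O(n_0)$ generators of $\pi$.

Fix a lift of the tree to $\widetilde S$. Choose an ideal vertex $u_0$, and a representative $v$ of each material orbit, with homes in this lift. Let $x_0\in\VV$ be the image of $u_0$. For each $v$ independently, let $g_v$ be a product of $\tau=Cn_0^2$ steps, where $C$ is an absolute constant to be chosen. Set $f(v)=g_vx_0$.

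The word $g_v$, together with two paths in the tree, gives a coarse path from the home of $v$ to that of $g_vu_0$. Each window on this path contains at most one vertex in the orbit of $v$, and at most one ideal vertex. So one of its five rings contains neither; choose such a ring. Now carry out the construction of Proposition~\ref{Prop:Routes}. All these choices and moves can be made on $S$ itself, in polynomial time, without reference to the labellings.

Each generating loop visits each coarse vertex at most twice, apart from its base point. So the windows along it have $O(n_0)$ triangles in total, and each route has size $O(n_0^3)$. The output therefore has $O(n_0^4)$ tetrahedra.

\emph{The probability of success.} The construction succeeds if $f$ is locally separated and, for each $v$, every vertex of its chosen rings has mark separated from $f(v)$. These are $O(n_0^4)$ conditions.

Each condition asks that a mark $g\,g_{v'}x_0$ be separated from some $y\in\VV$, where $g$ and $y$ are independent of $g_{v'}$. For local separation, this is because the two vertices lie in different orbits. For the rings of $v$, it is because their vertices lie in material orbits $v'\ne v$, while the rings and $f(v)$ depend only on the walk for $v$.

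By Lemma~\ref{Lem:Walk}, each condition fails with probability at most $r\,e^{-cCn_0}$, where $c>0$ is absolute. For large $C$, the total probability of failure is at most $2^{-n_0}$. When no condition fails, every $(\rho_i,\xi_i)$ is generic for the output, and Proposition~\ref{Prop:Knots} applies.
\end{proof}

\section{Example: a factor that every triangulation misses}\label{Sec:Example}

Let $M$ be the once-punctured torus bundle with
\[ \pi=\langle a,b,t \mid tat^{-1}=ab^4,\ \ tbt^{-1}=bab^4\rangle . \]
The monodromy has trace $6$ on homology, so $M$ is hyperbolic. It fixes $\mfl=aba^{-1}b^{-1}$, and $P$ is generated by $\mfm=t$ and $\mfl$.

This bundle belongs to the family whose character varieties were computed by Baker and Petersen~\cite{BakerPetersen}, who found an extra line of characters for certain members. Dihedral representations are also the exception in~\cite{Segerman}. What must be checked here is that no other representations, including those that do not lift to $\SL(2,\C)$, produce the same factor.

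\begin{prop}\label{Prop:Example}
The polynomials $\cM^4\cL-1$ and $m^4\ell-1$ are factors of the $\SL(2,\C)$ and $\PSL(2,\C)$ A-polynomials of $M$, arising from irreducible representations. No ideal triangulation of $M$ yields them, by either Ptolemy equations or gluing equations.
\end{prop}

\begin{proof}
The assignment
\[ t\mapsto\diag(\cM,\cM^{-1}),\qquad a\mapsto\diag(\cM^{-2},\cM^{2}),\qquad b\mapsto\begin{pmatrix}0&1\\-1&0\end{pmatrix} \]
satisfies both relations, and is irreducible when $\cM^4\ne1$. It sends $\mfl$ to $\diag(\cM^{-4},\cM^4)$. This gives the two factors.

By Theorem~\ref{Thm:General}, it suffices to show that $\overline\cU$ gives only finitely many points of the curve $m^4\ell=1$. Take a pair in $\overline\cU$ over this curve; we may assume $\ell\neq1$. Lift the images of $a,b,t$ to matrices in $\SL(2,\C)$, denoted by the same letters. After conjugating, $\mfl=\diag(\cL,\cL^{-1})$ and $\xi=\infty$. As $t$ commutes with $\mfl$, we have $t=\diag(\cM,\cM^{-1})$.

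Changing the sign of $a$ if necessary, we have $tbt^{-1}=bab^4$ and $tat^{-1}=\sigma ab^4$, with $\sigma=\pm1$. Hence $t(ba^{-1})t^{-1}=\sigma b$, that is,
\begin{equation}\label{Eqn:Commutator}
a^{-1}=\sigma\,b^{-1}t^{-1}bt .
\end{equation}

Put $y=\tr b$, $x_k=\tr(ab^k)$ and $\kappa=\tr\mfl$. Since $\mfl b=aba^{-1}$ has trace $y$, the entries of $b$ satisfy $b_{22}=\cL b_{11}$. Thus $b_{11}=y/(1+\cL)$ and $b_{11}b_{22}=y^2/(\kappa+2)$.

If $y=0$, then $b$ is antidiagonal, and $a$ is diagonal by~\eqref{Eqn:Commutator}. The pair is then thin. So $y\ne0$.

Put $D=\kappa+2-y^2$, so that $b_{12}b_{21}=-D/(\kappa+2)$. The trace of $b^{-1}t^{-1}bt$ is $2-b_{12}b_{21}(\cM-\cM^{-1})^2$. So~\eqref{Eqn:Commutator} gives
\begin{equation}\label{Eqn:Meridian}
D\,(m+m^{-1}-2)=(\sigma x_0-2)(\kappa+2).
\end{equation}
As $\mfl$ is also the commutator of $ab$ and $b$, the commutator trace identity gives $D=x_1^2+x_2^2-yx_1x_2$.

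The relations give $x_4=\sigma x_0$ and $x_5=y=\sigma x_{-1}$. Together with the recurrence $x_{k+1}=yx_k-x_{k-1}$, this forces $x_{2+k}=\sigma x_{2-k}$ for all $k$. Solving $x_5=y$, we find
\[
\begin{array}{lllll}
\sigma=1: & x_2=\dfrac{2}{y^2-3}, & x_1=\dfrac{y}{y^2-3}, & x_0=\dfrac{y^2-2}{y^2-3}, & D=\dfrac{4-y^2}{(y^2-3)^2};\\[12pt]
\sigma=-1: & x_2=0, & x_1=\dfrac{-y}{y^2-1}, & x_0=\dfrac{-y^2}{y^2-1}, & D=\dfrac{y^2}{(y^2-1)^2}.
\end{array}
\]

In both cases, $\kappa$ is a rational function of $y$ with a double pole at infinity. There $\sigma x_0-2$ tends to $-1$, and $D$ has a double zero. By~\eqref{Eqn:Meridian}, apart from finitely many values of $y$, the quantity $m+m^{-1}$ is a rational function of $y$ with a pole of order four at infinity.

The equation $m^4\ell=1$ implies $m^4+m^{-4}=\kappa^2-2$. The two sides are rational functions of $y$ with poles of orders $16$ and $4$ at infinity. So they agree for only finitely many $y$. Each such $y$ allows finitely many $\ell$, and hence finitely many points of the curve.
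\end{proof}

\end{document}
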